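\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\rmC}{\mathrm C}
\newcommand{\DE}{\mathrm D\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cost}[3]{\mathsf c_{#1}(#2;#3)}

\title[Vanishing-viscosity limits of gradient flows: a short proof]
{Vanishing-viscosity limits of gradient flows in finite dimension:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostiniani and Rossi proved that the singularly perturbed gradient flows of a
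time-dependent $\rmC^1$ energy with isolated critical points converge, along a
subsequence, to a \emph{Dissipative Viscosity} solution of the stationary
problem. This note gives a short and elementary proof of their theorem, with the
same hypotheses and conclusions. Once they are parameterized by time plus
dissipated energy, the trajectories are equicontinuous. Their uniform limit is a
single continuous curve, from which we read off the limit evolution, its energy
balance, and an optimal transition at every jump.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\|\cdot\|)$ be a Hilbert space of finite dimension and let
$\cE\in\rmC^1([0,T]\times X)$, with no convexity assumed. We are concerned with
the behavior, for $\eps\downarrow0$, of the solutions of
\begin{equation}\label{flow}
\eps u'(t)+\DE_t(u(t))=0\qquad\text{for a.a. }t\in(0,T),
\end{equation}
where $\DE_t$ is the gradient of $\cE_t=\cE(t,\cdot)$. The formal limit is
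\begin{equation}\label{limit}
\DE_t(u(t))=0\qquad\text{for a.a. }t\in(0,T).
\end{equation}
The main theorem of Agostiniani and Rossi \cite[Theorem~1]{AR} justifies this
limit when the critical points of each $\cE_t$ are isolated. It also identifies
the energy lost at each jump of the limit curve with a minimal transition cost.
Our purpose is to give a simpler proof of that theorem.

\medskip
\paragraph{\bf Preliminary considerations.}
The energy identity for a solution $u_\eps$ of \eqref{flow} bounds, uniformly in
$\eps$, the dissipated energy
\begin{equation}\label{diss}
\int_0^T\eps\|u_\eps'(t)\|^2\dd t
=\int_0^T\|\DE_t(u_\eps(t))\|\,\|u_\eps'(t)\|\dd t .
\end{equation}
This does not control the length of the trajectory, because the weight
$\|\DE_t\|$ vanishes at critical points. Two difficulties result. One has to find
a subsequence converging at every time. One also has to produce, at each jump, a
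connecting curve that meets the critical set only finitely many times and costs
no more than the energy released.

\medskip
\paragraph{\bf Earlier results.}
Zanini \cite{Z} treated $\rmC^3$ energies under transversality conditions, by
constructing the limit curve in advance. The variational proof in \cite{AR} rests
on a compactness and lower semicontinuity result for the last integral in
\eqref{diss} along arbitrary sequences of curves
\cite[Propositions~4.1 and~4.5]{AR}. To obtain it, one removes small balls around
the critical points, counts the passages between balls, discards loops, shrinks
the radii in a diagonal argument, and glues the limit arcs. Properties of the
cost are derived from this result \cite[Theorem~2.4]{AR}. They are then used to
extend the limit from a countable dense set of times, to show that it has
one-sided limits, and to prove the jump relations.

Scilla and Solombrino \cite{SS1} noticed that the convergence alone needs just
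the easy part of \cite[Proposition~4.1]{AR}: a fast motion between two distinct
points has a positive cost. They carried out such an argument for second order
systems in \cite{SS2}, where the jump relations require a further inductive
construction. Almi, Fornasier, Klemenc and Scagliotti \cite{AFKS} study a
time-discrete scheme in metric spaces, and treat compactness and the surgery of
trajectories in separate steps. Recently Agostiniani, Rossi and Savar\'e
\cite{ARS} have extended the theory to nonsmooth energies on Hilbert spaces with
continua of critical points, using Kuratowski limits of graphs and a cost between
components of the critical set. We do not aim at the generality of these works.

\medskip
\paragraph{\bf Our approach.}
We parameterize the whole trajectory by
\[
s=t+\int_0^t\eps\|u_\eps'(r)\|^2\dd r
\]
and make two observations, one for each difficulty.
\begin{enumerate}
\item The rescaled trajectories are \emph{equicontinuous}, even across critical
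points. The limit evolution is therefore of the form $u=v\circ\sigma$, with $v$
continuous and $\sigma$ increasing. Its one-sided limits, its jump set and its
defect measure are inherited from $\sigma$.
\item On the interval skipped by $\sigma$ at a jump, the energy of $v$ decreases
at unit rate. So $v$ is \emph{injective} there, and it passes through each of the
finitely many available critical points at most once. This arc of $v$ is already
an admissible transition, and it is optimal.
\end{enumerate}
No curve has to be cut or glued, and no lower semicontinuity theorem is used. The
only property of the cost that we need is the chain-rule inequality
\eqref{chain}. Beyond calculus and elementary measure theory, the tools are the
Gronwall lemma and the theorems of Helly and Arzel\`a--Ascoli.

The ingredients have precedents. Rescaling viscous solutions goes back to
Efendiev and Mielke \cite{EM}, and our parameter is the analogue of the
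energy-dissipation arclength of Mielke, Rossi and Savar\'e \cite{MRS}. The same
parameter occurs, on shrinking time intervals, inside the proof of
\cite[Proposition~4.1]{AR}, where compactness is obtained only away from the
critical points. The crossing estimate behind (1) is a form of
\cite[Proposition~4.1(1)]{AR}; see also \cite[Section~3]{SS2}. Parameterizing
broken gradient lines by the value of the function is a familiar device in Morse
theory, see e.g.\ \cite{CJS}. What we add is the use of (1) and (2) to obtain the
entire theorem from one uniform limit.

\medskip
\paragraph{\bf Plan of the paper.}
Section~\ref{s:main} recalls the setting and states the theorem. In
Section~\ref{s:resc} we rescale the solutions and prove their equicontinuity, and
Section~\ref{s:proof} completes the proof. Section~\ref{s:compl}, on which the
proof does not depend, contains two complements.

\section{Main result}\label{s:main}

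The hypotheses and definitions of this section are those of \cite{AR}. We write
$\cP_t(x):=\partial_t\cE_t(x)$ and $\cC(t):=\{x\in X:\DE_t(x)=0\}$. The one-sided
limits of a function $f$ on $[0,T]$ are denoted by $f_-$ and $f_+$, with the
convention $f_-(0):=f(0)$ and $f_+(T):=f(T)$.

\medskip
\paragraph{\bf Conditions on $\cE$.}
We assume that
\begin{align}
&\cE\in\rmC^1([0,T]\times X);\tag{$\mathrm E_0$}\label{E0}\\
&\{x\in X:\ \textstyle\sup_{t\in[0,T]}|\cE_t(x)|\le\rho\}
\text{ is bounded for every }\rho>0;\tag{$\mathrm E_1$}\label{E1}\\
&|\cP_t(x)|\le C_1\cE_t(x)+C_2\text{ on }[0,T]\times X,
\text{ for some }C_1,C_2>0;\tag{$\mathrm E_2$}\label{E2}\\
&\text{all points of }\cC(t)\text{ are isolated, for every }t\in[0,T].
\tag{$\mathrm E_3$}\label{E3}
\end{align}
Since $\cC(t)$ is closed, \eqref{E3} says that it has finitely many points in
each bounded set.

\medskip
\paragraph{\bf Solution concept.}
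Jumps are measured by the following cost.

\begin{definition}\label{d:cost}
Let $t\in[0,T]$ and let $x\ne y$ be points of $X$. A continuous curve
$\teta:[0,1]\to X$ from $x$ to $y$ is \emph{admissible} at time $t$ if there is a
partition $0=s_0<\dots<s_j=1$ such that $\teta(s_i)\in\cC(t)$ for $0<i<j$, while
on each interval $(s_i,s_{i+1})$ the curve is locally Lipschitz and avoids
$\cC(t)$. The \emph{energy-dissipation cost} is
\[
\cost txy:=\inf\Big\{\int_0^1\|\DE_t(\teta(s))\|\,\|\teta'(s)\|\dd s:\
\teta\text{ admissible at time $t$, from $x$ to $y$}\Big\},
\]
and $\cost txx:=0$.
\end{definition}

Given an admissible $\teta$, apply the chain rule to $\cE_t\circ\teta$ on a
compact subinterval of $(s_i,s_{i+1})$, let its endpoints tend to $s_i$ and
$s_{i+1}$, and sum over $i$. Since $\cE_t\circ\teta$ is continuous, this gives
\begin{equation}\label{chain}
\cE_t(x)-\cE_t(y)\le\cost txy .
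\end{equation}

\begin{definition}\label{d:DV}
A bounded measurable $u:[0,T]\to X$ is a \emph{Dissipative Viscosity solution} of
\eqref{limit} if there is a positive Radon measure $\mu$ on $[0,T]$ (the
\emph{defect measure}), with at most countable set of atoms $J$, such that:
\begin{itemize}
\item[(a)] $u_-(t)$ and $u_+(t)$ exist for all $t\in[0,T]$, and $u$ is continuous
at every $t\notin J$;
\item[(b)] for all $0\le t_1\le t_2\le T$,
\[
\mu([t_1,t_2])+\cE_{t_2}(u_+(t_2))
=\cE_{t_1}(u_-(t_1))+\int_{t_1}^{t_2}\cP_r(u(r))\dd r;
\]
\item[(c)] $u_-(t)\in\cC(t)$ for $t\in(0,T]$, $u_+(t)\in\cC(t)$ for $t\in[0,T)$,
and $u(t)\in\cC(t)$ for $t\in(0,T]\setminus J$;
\item[(d)] $J=\{t\in[0,T]:u_-(t)\ne u_+(t)\}$, and for every $t\in J$
\[
0<\cost t{u_-(t)}{u_+(t)}=\mu(\{t\})=\cE_t(u_-(t))-\cE_t(u_+(t)).
\]
\end{itemize}
\end{definition}

\paragraph{\bf Convergence to Dissipative Viscosity solutions.}
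The result to be proved is the following.

\begin{maintheorem}[{\cite[Theorem~1]{AR}}]\label{main}
Assume \eqref{E0}--\eqref{E3}. Let $0<\eps_n\to0$, and let $u_n\in H^1(0,T;X)$ be
any solutions of \eqref{flow} with $\eps=\eps_n$ such that $u_n(0)\to u_0$. Then
\eqref{limit} has a Dissipative Viscosity solution $u$ with $u(0)=u_0$ such that,
along a subsequence,
\[
u_n(t)\to u(t)\qquad\text{for every }t\in[0,T].
\]
The convergence also holds weakly$^*$ in $L^\infty(0,T;X)$ and strongly in
$L^p(0,T;X)$ for $1\le p<\infty$.
\end{maintheorem}

\section{Properties of the rescaled solutions}\label{s:resc}

Let $u_n$ be as in Theorem~\ref{main}. By \eqref{flow} and \eqref{E0}, $u_n$ is
of class $\rmC^1$. Put
\[
\sigma_n(t):=t+\frac1{\eps_n}\int_0^t\|\DE_r(u_n(r))\|^2\dd r,
\qquad
w_n(t):=\cE_0(u_n(0))+\int_0^t\cP_r(u_n(r))\dd r .
\]
The chain rule gives
$\frac{\mathrm d}{\mathrm dt}\cE_t(u_n(t))
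=\cP_t(u_n(t))-\eps_n^{-1}\|\DE_t(u_n(t))\|^2$, whence the energy identity
\begin{equation}\label{en}
\cE_t(u_n(t))+\sigma_n(t)-t=w_n(t)\qquad\text{for all }t\in[0,T].
\end{equation}
We begin with the usual bounds.

\begin{lemma}[A priori estimates]\label{l:bounds}
There are a closed ball $K\subset X$ and $S>0$ such that $u_n([0,T])\subset K$
and $\sigma_n(T)\le S$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{E2}, the function $\cF:=\cE+C_2/C_1$ satisfies
$|\partial_t\cF|\le C_1\cF$. In particular $\cF\ge0$ and
$\frac{\mathrm d}{\mathrm dt}\cF_t(u_n(t))\le C_1\cF_t(u_n(t))$. Two applications
of the Gronwall lemma yield
\[
0\le\cF_r(u_n(t))\le e^{C_1T}\cF_t(u_n(t))\le e^{2C_1T}\cF_0(u_n(0))
\qquad\text{for all }r,t\in[0,T].
\]
The last term is bounded in $n$, so \eqref{E1} provides $K$. Since $\cE$ and
$\cP$ are bounded on $[0,T]\times K$, \eqref{en} bounds $\sigma_n(T)$.
\end{proof}

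As $\sigma_n'\ge1$, the function $\sigma_n$ has a $\rmC^1$ inverse
$\tau_n:[0,\sigma_n(T)]\to[0,T]$. We extend $\tau_n$ to $[0,S]$ by the value $T$;
it is nondecreasing and $1$-Lipschitz. For $s\in[0,S]$ let
\[
v_n(s):=u_n(\tau_n(s))\in K,\qquad g_n(s):=\DE_{\tau_n(s)}(v_n(s)).
\]
Equation \eqref{flow} becomes
\begin{equation}\label{ode}
v_n'=-\frac{g_n}{\eps_n+\|g_n\|^2}\qquad\text{on }(0,\sigma_n(T)),
\end{equation}
and $v_n$ is constant on $[\sigma_n(T),S]$. Thus $v_n$ is piecewise $\rmC^1$ and
\begin{equation}\label{speed}
\|g_n\|\,\|v_n'\|\le1\qquad\text{a.e. in }(0,S).
\end{equation}

\begin{lemma}[Equicontinuity]\label{l:equi}
The curves $v_n$ are uniformly equicontinuous on $[0,S]$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and, along a subsequence, intervals
$[a_n,b_n]\subset[0,S]$ with
\[
b_n-a_n\to0,\qquad\|v_n(b_n)-v_n(a_n)\|\ge\delta .
\]
We may assume that $\tau_n(a_n)\to t$ and $v_n(a_n)\to x$. By \eqref{E3} there is
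$\rho\in(0,\delta/3)$ such that the compact annulus
$A:=\{y\in X:\rho\le\|y-x\|\le2\rho\}$ does not meet $\cC(t)$. By continuity,
there is $c>0$ such that $\|\DE_r(y)\|\ge c$ for all $y\in A$ and all $r$ close
to $t$. Since $\tau_n$ is $1$-Lipschitz, for large $n$ we get
$\|g_n(s)\|\ge c$ whenever $s\in[a_n,b_n]$ and $v_n(s)\in A$.

For large $n$ we also have $\|v_n(a_n)-x\|<\rho$, hence $\|v_n(b_n)-x\|>2\rho$.
So on some subinterval of $[a_n,b_n]$ the curve $v_n$ stays in $A$ and joins the
inner sphere to the outer one. There it covers a distance at least $\rho$, with
speed at most $1/c$ by \eqref{speed}. Therefore $b_n-a_n\ge c\rho$, a
contradiction.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\noindent\textbf{Convergence.}
Apply Helly's theorem to the increasing functions $\sigma_n:[0,T]\to[0,S]$, and
the Arzel\`a--Ascoli theorem to $(\tau_n,v_n)$. Along a subsequence,
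\[
\sigma_n\to\sigma\ \text{ at every point of }[0,T],\qquad
(\tau_n,v_n)\to(\tau,v)\ \text{ uniformly on }[0,S],
\]
where $\tau$ and $v$ are continuous and $\tau$ is nondecreasing. Letting
$n\to\infty$ in $u_n(t)=v_n(\sigma_n(t))$ and $\tau_n(\sigma_n(t))=t$, we find
\begin{equation}\label{factor}
u_n(t)\to u(t):=v(\sigma(t)),\qquad\tau(\sigma(t))=t
\qquad\text{for every }t\in[0,T].
\end{equation}
The function $u$ is measurable, takes values in $K$, and satisfies $u(0)=u_0$.
The weak$^*$ and $L^p$ convergences follow by dominated convergence.

The function $t\mapsto\sigma(t)-t$ is nondecreasing, as a limit of such
functions. Let $\mu$ be its Lebesgue--Stieltjes measure on $[0,T]$, so that
\begin{equation}\label{mu}
\mu([t_1,t_2])=\big(\sigma_+(t_2)-t_2\big)-\big(\sigma_-(t_1)-t_1\big)
\qquad\text{for }0\le t_1\le t_2\le T.
\end{equation}
In particular, $\mu(\{t\})$ is the length of the interval
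\[
I_t:=[\sigma_-(t),\sigma_+(t)]\subset[0,\sigma(T)],
\]
and the set $J$ of atoms of $\mu$ is the at most countable set of discontinuities
of $\sigma$. We now check the four conditions of Definition~\ref{d:DV}.

\medskip
\noindent\textbf{Ad (a).}
Since $v$ and $\tau$ are continuous and $\tau$ is monotone, \eqref{factor} shows
that $u$ has one-sided limits and that
\begin{equation}\label{sides}
u_\pm(t)=v(\sigma_\pm(t)),\qquad\tau\equiv t\ \text{ on }I_t
\qquad\text{for every }t\in[0,T].
\end{equation}
At $t\notin J$ the function $\sigma$ is continuous, and hence so is $u$.

\medskip
\noindent\textbf{Ad (b).}
By dominated convergence $\int_0^T|\cP_r(u_n(r))-\cP_r(u(r))|\dd r\to0$, so $w_n$
converges uniformly to the continuous function
$w(t):=\cE_0(u_0)+\int_0^t\cP_r(u(r))\dd r$. Let $0\le s<\sigma(T)$. For large
$n$ we have $s<\sigma_n(T)$, and thus $\sigma_n(\tau_n(s))=s$. Writing \eqref{en}
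at time $\tau_n(s)$ and letting $n\to\infty$, we obtain
\[
\cE_{\tau(s)}(v(s))+s-\tau(s)=w(\tau(s)).
\]
By continuity this also holds at $s=\sigma(T)$. In view of \eqref{sides},
\begin{equation}\label{key}
\cE_t(v(s))+s-t=w(t)\qquad\text{for all }t\in[0,T]\text{ and }s\in I_t .
\end{equation}
Subtract \eqref{key} at $(t,s)=(t_1,\sigma_-(t_1))$ from \eqref{key} at
$(t,s)=(t_2,\sigma_+(t_2))$. By \eqref{mu} and \eqref{sides}, the result is (b).

\medskip
\noindent\textbf{Ad (c).}
By dominated convergence and the definition of $\sigma_n$,
\[
\int_0^T\|\DE_r(u(r))\|^2\dd r=\lim_{n\to\infty}\eps_n\big(\sigma_n(T)-T\big)=0 .
\]
Hence $\DE_r(u(r))=0$ on a dense set of times $r$. Letting $r\uparrow t$ or
$r\downarrow t$ within this set gives the assertions on $u_-(t)$ and $u_+(t)$.
The last assertion follows because $u(t)=u_-(t)$ for $t\notin J$.

\medskip
\noindent\textbf{Ad (d).}
If $t\notin J$, then $u_-(t)=u_+(t)$ by (a). Fix $t\in J$; the values $t=0$ and
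$t=T$ are allowed. By \eqref{key}, $\cE_t\circ v$ is affine with slope $-1$ on
$I_t$. Consequently $v$ is injective on $I_t$, and
\begin{equation}\label{drop}
\cE_t(u_-(t))-\cE_t(u_+(t))=|I_t|=\mu(\{t\})>0 .
\end{equation}
In particular $u_-(t)\ne u_+(t)$.

Since $\cC(t)\cap K$ is finite and $v$ is injective on $I_t$, only finitely many
$s\in I_t$ satisfy $v(s)\in\cC(t)$. Removing them from the interior of $I_t$
leaves finitely many open intervals. Let $Q$ be a compact subinterval of one of
these. Then $Q\subset(0,\sigma_n(T))$ for large $n$. Moreover, by \eqref{sides},
$g_n$ converges uniformly on $Q$ to $\DE_t(v)$, which does not vanish on $Q$. So
the right-hand side of \eqref{ode} converges uniformly on $Q$. It follows that on
each of the open intervals $v$ is of class $\rmC^1$, with
\begin{equation}\label{limode}
v'=-\frac{\DE_t(v)}{\|\DE_t(v)\|^2},\qquad\text{whence}\qquad
\|\DE_t(v)\|\,\|v'\|=1 .
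\end{equation}
After an affine change of parameter, $v|_{I_t}$ is therefore an admissible curve
from $u_-(t)$ to $u_+(t)$. Using \eqref{drop} and then \eqref{chain}, we get
\[
\cost t{u_-(t)}{u_+(t)}\le\int_{I_t}\|\DE_t(v)\|\,\|v'\|\dd s=|I_t|
=\cE_t(u_-(t))-\cE_t(u_+(t))\le\cost t{u_-(t)}{u_+(t)} .
\]
Equality holds throughout. Together with \eqref{drop}, this proves (d) and
Theorem~\ref{main}. \qed

\section{Complements}\label{s:compl}

\paragraph{\bf Optimal jump transitions.}
The proof shows that, for each $t\in J$, the infimum defining
$\cost t{u_-(t)}{u_+(t)}$ is attained by $v|_{I_t}$. This curve is a uniform
limit of the rescaled viscous solutions themselves, along one subsequence that
serves all the jumps. By \eqref{limode}, the change of variable
$\mathrm d\lambda=\|\DE_t(v(s))\|^{-2}\dd s$ turns each of its finitely many arcs
into a solution of $\teta'(\lambda)+\DE_t(\teta(\lambda))=0$. Note also that
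$\mu$ is the defect measure constructed in \cite{AR}, namely the weak$^*$ limit
of the measures $\eps_n\|u_n'\|^2\dd t$, since their distribution functions are
$\sigma_n(t)-t$.

\medskip
\paragraph{\bf Balanced Viscosity solutions.}
A Dissipative Viscosity solution is called a \emph{Balanced Viscosity} solution
when $\mu$ is purely atomic. A criterion for this, independent of
Theorem~\ref{main}, is the subject of \cite[Theorem~2]{AR}. We record a direct
argument under hypotheses of the form used in \cite[(F6), (F3$'$)]{SS2} and
\cite[Assumption~6]{AFKS}. The first arXiv version of \cite{AR} states the
criterion with a weaker, $\limsup$ form of (i) and without (ii); we make no claim
about that variant.

\begin{proposition}
Assume \eqref{E0} and the following:
\begin{itemize}
\item[(i)] for all $t\in[0,T]$, $x\in\cC(t)$ and $\eta>0$, we have
$\cE_t(x)-\cE_t(y)\le\eta\|\DE_t(y)\|$ for all $y$ close enough to $x$;
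\item[(ii)] $t\mapsto\DE_t(y)$ is Lipschitz, uniformly for $y$ in bounded sets.
\end{itemize}
Then every Dissipative Viscosity solution is a Balanced Viscosity solution.
\end{proposition}

\begin{proof}
Let $0\le t<r<T$, and set $x:=u_+(t)\in\cC(t)$ and $y_r:=u_+(r)\in\cC(r)$.
Subtracting (b) on $[0,t]$ from (b) on $[0,r]$ gives
\[
\mu((t,r])=\cE_t(x)-\cE_t(y_r)
+\int_t^r\big(\cP_q(u(q))-\cP_q(y_r)\big)\dd q .
\]
As $r\downarrow t$, both $y_r$ and the values of $u$ on $(t,r]$ tend to $x$, so
the integral is $o(r-t)$. By (ii),
$\|\DE_t(y_r)\|=\|\DE_t(y_r)-\DE_r(y_r)\|=O(r-t)$. Then (i) and $\mu\ge0$ give
$\mu((t,r])=o(r-t)$. The distribution function of the nonatomic part of $\mu$ is
thus continuous, with zero right derivative at every point of $[0,T)$. Hence it
is constant, and the nonatomic part vanishes.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AR} V.~Agostiniani and R.~Rossi, \emph{Singular vanishing-viscosity
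limits of gradient flows: the finite-dimensional case}, J. Differential Equations
\textbf{263} (2017), 7815--7855. Statements are numbered here as in
arXiv:1611.08105v1.

\bibitem{ARS} V.~Agostiniani, R.~Rossi and G.~Savar\'e, \emph{Singularly
perturbed gradient flows and evolution of critical points in infinite
dimensions}, arXiv:2603.17458 (2026).

\bibitem{AFKS} S.~Almi, M.~Fornasier, J.~Klemenc and A.~Scagliotti,
\emph{Balanced quasistatic evolutions of critical points in metric spaces},
arXiv:2506.09812 (2025).

\bibitem{CJS} R.~L.~Cohen, J.~D.~S.~Jones and G.~B.~Segal, \emph{Morse theory and
classifying spaces}, preprint (1995).

\bibitem{EM} M.~Efendiev and A.~Mielke, \emph{On the rate-independent limit of
systems with dry friction and small viscosity}, J. Convex Anal. \textbf{13}
(2006), 151--167.

\bibitem{MRS} A.~Mielke, R.~Rossi and G.~Savar\'e, \emph{Balanced Viscosity (BV)
solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc.
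\textbf{18} (2016), 2107--2165.

\bibitem{SS1} G.~Scilla and F.~Solombrino, \emph{Delayed loss of stability in
singularly perturbed finite-dimensional gradient flows}, arXiv:1709.00737 (2017).

\bibitem{SS2} G.~Scilla and F.~Solombrino, \emph{A variational approach to the
quasistatic limit of viscous dynamic evolutions in finite dimension},
arXiv:1805.11389 (2018).

\bibitem{Z} C.~Zanini, \emph{Singular perturbations of finite dimensional
gradient flows}, Discrete Contin. Dyn. Syst. \textbf{18} (2007), 657--675.

\end{thebibliography}

\end{document}
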